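\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{\bf Second-Order Radiative Correction to the Casimir Energy with Mixed Boundary Condition in $2+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\textbf{ABSTRACT}\par
We compute the second-order (three-loop) radiative correction to the Casimir energy of the $\lambda\phi^4$ theory in $2+1$ dimensions, for a field confined between a Dirichlet line and a Neumann line. Earlier calculations for this system stop at first order. All counterterms are independent of the separation $a$, and the cancellation of the divergences is shown explicitly. For any mass $m>0$ the correction is given by convergent sums and integrals. For the massless field the second-order force per unit length has the closed form $\lambda^2[(\ln Ma+\beta)^2+C]/(2048\pi^3a)$. Here $M$ is the scale introduced by renormalizing the Neumann line, and $\beta\simeq0.2095$ and $C\simeq2.1935$ are expressed through $\pi$, $\ln2$, $\zeta'(2)$ and $\zeta''(2)$. This correction is repulsive for all $a$ and $M$, and it does not depend on the subtraction point of the two-loop mass counterterm. We also determine how the published first-order result based on position-dependent counterterms is related to ours.\vspace{0.4cm}\\
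\emph{Keywords:} Casimir energy, Three-loop correction, Surface counterterm, Mixed boundary condition.\\
PACS Nos: \emph{11.10.-z; 11.10.Gh; 11.15.Bt}
\end{abstract}
\maketitle

\section*{1. Introduction}

Interactions change the Casimir energy, both in electrodynamics \cite{Bordag} and in scalar theories. For the $\phi^4$ theory, Symanzik showed that boundaries require counterterms of their own, and that the Dirichlet Casimir energy is then finite to all orders \cite{Symanzik}. The first-order (two-loop) term has been computed for the standard boundary conditions, including the mixed Dirichlet--Neumann one \cite{Krech,Barone}, and for Robin conditions near four dimensions \cite{Schmidt}. When a zero mode is present, resummation gives a further term of order $3/2$ \cite{Grueneberg}. Three-loop results are known for a periodic direction, that is, for the thermal free energy in $3+1$ dimensions \cite{Frenkel,Arnold}. That problem has no walls.

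In $2+1$ dimensions a Neumann line needs a logarithmically divergent $\phi^2$ counterterm. This is known from surface critical phenomena \cite{Shpot}, and it has been proved for the stochastic $\Phi^4_3$ equation \cite{Hairer}. Cavalcanti, Farina and Barone \cite{Cavalcanti} included such a counterterm in the first-order Casimir energy and noted that its finite part is undetermined. Another approach cancels the whole tadpole by a position-dependent mass counterterm \cite{Gousheh}. Valuyan \cite{Valuyan} applied it to the mixed problem in $2+1$ dimensions and, with cutoffs adjusted separately in each region, obtained finite first-order energies for massive and massless fields. Refs.~\cite{Cavalcanti,Valuyan} are the works closest to ours. Recent extensions to networks and rough plates are also of first order \cite{Network,Borquez}. To our knowledge, the second order has not been computed for the mixed boundary condition.

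We obtain that order here. We use the box subtraction definition of the Casimir energy \cite{Boyer,Valuyan}. If $\mathcal E(a)$ is the vacuum energy per unit length of a strip of width $a$ with one line of each kind, then
\begin{equation}\label{BSS}
E(a)=\lim_{b\to\infty}\lim_{L\to\infty}\Big[\mathcal E(a)+2\mathcal E\big(\tfrac{L-a}{2}\big)-\mathcal E(b)-2\mathcal E\big(\tfrac{L-b}{2}\big)\Big].
\end{equation}
We take the same regulator and the same counterterms in all regions. For $m>0$ we shall find $\mathcal E(a)=a\,e_{\rm bulk}+e_{\rm lines}+o(1)$ at large $a$, order by order. Eq.~\eqref{BSS} then removes exactly these two terms. The force per unit length is $F=-dE/da$, and $F>0$ means repulsion.

The calculation is possible because the mixed spectrum is half-integer. As a result, any two modes are coupled by only one Fourier component of the tadpole, and the terms of the basketball diagram that are odd in the reflected propagator vanish. Section 2 treats the massive field, then the massless field, and then compares the results with earlier work. Section 3 summarizes them.

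\section*{2. Second-Order Radiative Correction to the Casimir Energy}

We place the Neumann line at $x=0$ and the Dirichlet line at $x=a$. Euclidean time and the coordinate along the lines form a vector $\mathbf r$, whose dimension $D$ is the regulator. The physical value is $D=2$. The action is
\begin{equation}
S=\int d^Dr\Big\{\int_0^a dx\Big[\tfrac12(\partial\phi)^2+\tfrac12(m^2+\delta_1+\delta_2)\phi^2+\frac{\lambda}{4!}\phi^4\Big]+\tfrac12c_0\,\phi^2(\mathbf r,0)\Big\},\qquad \phi(\mathbf r,a)=0 .
\end{equation}
Let $\Delta(y)$, with $y=(\mathbf r,z)$, be the propagator in unbounded space. At $D=2$ it equals $e^{-m|y|}/(4\pi|y|)$. We write $\int_p=\int d^Dp/(2\pi)^D$ and
\begin{equation}
I(\omega)=\int_p\frac1{p^2+\omega^2}=\frac{\Gamma(1-D/2)}{(4\pi)^{D/2}}\,\omega^{D-2}.
\end{equation}
The counterterms are
\begin{equation}\label{ct}
\delta_1=-\frac\lambda2\Delta(0),\qquad
\delta_2=\frac{\lambda^2}{6}\int_{|y|<\rho}\Delta^3(y)\,d^{D+1}y,\qquad
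c_0=-\frac\lambda8I(M).
\end{equation}
The first two subtract the bulk tadpole and sunset diagrams, and the length $\rho$ is part of the definition of $m$. The scale $M$ is a property of the Neumann line. Adding a finite Robin coefficient of order $\lambda$ to $c_0$ only rescales $M$, so this case is included. We start with $m>0$ and $0<D<1$, where all sums and integrals converge. We apply eq.~\eqref{BSS} there and then continue to $D=2$.

The free modes are $\sqrt{2/a}\cos kx$ with $k=(n+\frac12)\pi/a$, $n=0,1,\dots$. Sums over $k$, $k'$ and $q$ run over this spectrum. We set $\omega_k^2=k^2+m^2$ and $I_k=I(\omega_k)$. The Green's function is
\begin{equation}\label{G}
\begin{gathered}
G(\mathbf r;x,x')=H(\mathbf r,x-x')+H(\mathbf r,x+x'),\\
H(\mathbf r,z)=\frac1a\sum_kC_k(r)\cos kz=\sum_{n\in\mathbb Z}(-1)^n\Delta(\mathbf r,z+2na),
\end{gathered}
\end{equation}
where
\begin{equation}\label{Ck}
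C_k(r)=\int_p\frac{e^{i\mathbf p\cdot\mathbf r}}{p^2+\omega_k^2}=\int_0^\infty\frac{dt}{(4\pi t)^{D/2}}\,e^{-r^2/4t-\omega_k^2t}\ \xrightarrow{D\to2}\ \frac{K_0(\omega_kr)}{2\pi}.
\end{equation}
At coincident points it reduces to $G(x)=a^{-1}\sum_kI_k(1+\cos2kx)$. Two combinations that stay finite at $D=2$ will appear throughout:
\begin{align}
g&=\frac1a\sum_kI_k-\Delta(0)=2\sum_{n\ge1}(-1)^n\Delta(0,2na)\ \xrightarrow{D\to2}\ -\frac{B}{4\pi a},\label{g}\\
w_k&=c_0+\frac\lambda8I_k\ \xrightarrow{D\to2}\ \sigma\ell_k.\label{w}
\end{align}
Here
\begin{equation}
B=\ln(1+e^{-2ma}),\qquad \sigma=\frac{\lambda}{16\pi},\qquad \ell_k=\ln\frac{M}{\omega_k}.
\end{equation}

To expand the vacuum energy we Wick order the perturbation with respect to $G$. Its $O(\lambda)$ part becomes a constant plus $\frac12V{:}\phi^2{:}+\frac{\lambda}{4!}{:}\phi^4{:}$, where
\begin{equation}\label{V}
V(x)=\delta_1+\frac\lambda2G(x)+c_0\delta(x)=\frac{\lambda g}{2}+\frac{\lambda}{2a}\sum_qI_q\cos2qx+c_0\delta(x),
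\end{equation}
and $\delta(x)$ has unit weight in $[0,a]$. The first two cumulants give $\mathcal E^{(1)}$ and $\mathcal E^{(2)}=\mathcal E_{\rm ch}+\mathcal E_{\rm bb}$, with
\begin{align}
\mathcal E^{(1)}&=\int_0^a\Big[\frac\lambda8G^2(x)+\frac{\delta_1}{2}G(x)\Big]dx+\frac{c_0}{2}G(0),\label{e1}\\
\mathcal E_{\rm ch}&=-\frac14\sum_{k,k'}V_{kk'}^2J_{kk'},\qquad J_{kk'}=\int_p\frac{1}{(p^2+\omega_k^2)(p^2+\omega_{k'}^2)},\label{ech}\\
\mathcal E_{\rm bb}&=-\frac{\lambda^2}{48}\int d^Dr\int_0^a\!\!\int_0^aG^4(\mathbf r;x,x')\,dx\,dx'+\frac{\delta_2}{2}\,a\,[\Delta(0)+g].\label{ebb}
\end{align}
The $V_{kk'}$ are the matrix elements of $V$ between normalized modes. Eq.~\eqref{ech} is the chain of three loops, including all insertions of $\delta_1$ and $c_0$. Eq.~\eqref{ebb} is the basketball diagram with its counterterm.

\medskip\noindent\emph{The lower orders.} We record these in our parametrization. The zero-order energy is the familiar
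$E^{(0)}=\frac1{4\pi}\int_m^\infty u\ln(1+e^{-2au})\,du$. For the first order we proceed as in Ref.~\cite{Cavalcanti}. Since $\int_0^aG^2dx=a^{-1}[(\sum_kI_k)^2+\frac12\sum_kI_k^2]$, completing squares in eq.~\eqref{e1} gives
\begin{equation}
\mathcal E^{(1)}=\frac{\lambda ag^2}{8}-\frac{a\delta_1^2}{2\lambda}+\frac{4}{\lambda a}\sum_k(w_k^2-c_0^2).
\end{equation}
We use the half-integer Abel--Plana formula \cite{Saharian},
\begin{equation}\label{AP}
R_a[f]\equiv\frac1a\sum_kf(k)-\frac1\pi\int_0^\infty f(k)\,dk=-\frac i\pi\int_0^\infty\frac{f(it)-f(-it)}{e^{2at}+1}\,dt,
\end{equation}
in which the branch points $k=\pm im$ are passed on the right. Eq.~\eqref{BSS} leaves $\lambda ag^2/8+(4/\lambda)R_a[w^2-c_0^2]$. At $D=2$ this is
\begin{equation}\label{E1}
E^{(1)}=\frac{\lambda}{64\pi^2}\Big[\frac{B^2}{2a}+\int_m^\infty\frac{\ln[(t^2-m^2)/M^2]}{e^{2at}+1}\,dt\Big].
\end{equation}
Without $c_0$, a pole proportional to $B/a$ would remain.

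At second order we need only a simple bound on $R_a$. The points $k$ are the midpoints of cells of width $\pi/a$. In each cell the midpoint value of $f$ differs from its mean by at most the variation of $f$ over the cell. Hence
\begin{equation}\label{TV}
|R_a[f]|\le\frac1a\int_0^\infty|f'(k)|\,dk .
\end{equation}

\medskip\noindent\emph{The chain diagram.} The numbers $k+k'$ and $|k-k'|$ are integer multiples of $\pi/a$, and exactly one of the two multiples is odd. So exactly one of $(k+k')/2$ and $|k-k'|/2$ belongs to the spectrum. Call it $q(k,k')$. The integral $\int_0^a\cos2qx\cos kx\cos k'x\,dx$ equals $a/4$ for $q=q(k,k')$ and vanishes for all other $q$. Therefore
\begin{equation}\label{Vkk}
V_{kk'}=\frac{\lambda g}{2}\,\delta_{kk'}+\frac2a\,w_{q(k,k')},\qquad q(k,k)=k .
\end{equation}
Every matrix element is finite at $D=2$.

Now fix $q$. The ordered pairs with $q(k,k')=q$ are the pairs $(|\kappa|,|\kappa'|)$ with $\kappa\in(\mathbb Z+\frac12)\pi/a$ and $\kappa'=2q-\kappa$, each occurring once. Put $u^2=p^2+m^2$. As for a thermal frequency sum, we use partial fractions:
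\begin{equation}
\frac{4(q^2+u^2)}{(\kappa^2+u^2)(\kappa'^2+u^2)}=\frac{1+\kappa/q}{\kappa^2+u^2}+\frac{1+\kappa'/q}{\kappa'^2+u^2}.
\end{equation}
In a sum over $|\kappa|<K$ the odd terms cancel up to $O(1/K)$. Since $\sum_k(k^2+u^2)^{-1}=a\tanh(au)/(2u)$, we find
\begin{equation}
\sum_{q(k,k')=q}\frac1{(k^2+u^2)(k'^2+u^2)}=\frac{a\tanh au}{2u\,(q^2+u^2)} .
\end{equation}
The double sum \eqref{ech} thus collapses to single sums:
\begin{equation}\label{chain}
\mathcal E_{\rm ch}=-\frac{\lambda^2g^2}{16}\sum_kJ_{kk}-\frac{\lambda g}{2a}\sum_kw_kJ_{kk}-\int_p\frac{\tanh au}{2u}\,W_a(u),\qquad
W_a(u)=\frac1a\sum_k\frac{w_k^2}{k^2+u^2}.
\end{equation}
The first two terms vanish exponentially at large $a$. They converge at $D=2$, where $J_{kk}=1/(4\pi\omega_k^2)$.

The third term diverges at $D=2$. Let $W_\infty$ be $W_a$ with $a^{-1}\sum_k$ replaced by $\pi^{-1}\int_0^\infty dk$, and fix a small $\eta>0$. For ${\rm Re}\,D<2+\eta$, both $w_k$ and $\omega_k\partial_kw_k$ are $O(\omega_k^\eta)$. Eq.~\eqref{TV} then gives $W_a-W_\infty=O(u^{2\eta-2}/a)$. Consequently
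\begin{equation}
\int_p\frac{W_a(u)\tanh au-W_\infty(u)}{2u}
\end{equation}
is analytic in $D$ up to and including $D=2$, and it tends to zero as $a\to\infty$. The whole divergence lies in $\int_pW_\infty/(2u)$. This is independent of $a$ and drops out of eq.~\eqref{BSS}.

\medskip\noindent\emph{The basketball diagram.} The function $G^4$ is even and $2a$-periodic in each of $x$ and $x'$. Its integral over $[0,a]^2$ is therefore $a^2$ times its mean over the torus $(\mathbb R/4a\mathbb Z)^2$. The map $(x,x')\mapsto(x-x',x+x')$ covers this torus twice and preserves the normalized measure. The two terms of $G$ in eq.~\eqref{G} can thus be averaged independently. Odd powers of $H$ have zero mean, because $H(\mathbf r,z+2a)=-H(\mathbf r,z)$. What remains is $a^2[2\langle H^4\rangle+6\langle H^2\rangle^2]$, that is,
\begin{equation}\label{G4}
\int_0^a\!\!\int_0^aG^4\,dx\,dx'=a\int_{-a}^aH^4dz+\frac32P_a^2(r),\qquad P_a(r)=\int_{-a}^aH^2dz=\frac1a\sum_kC_k^2(r).
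\end{equation}
Let $P_\infty(r)=\pi^{-1}\int_0^\infty C_k^2\,dk=\int_{-\infty}^\infty\Delta^2dz$. We can write eq.~\eqref{ebb} as
\begin{equation}\label{bb}
\mathcal E_{\rm bb}=a\Big[\frac{\delta_2}2\Delta(0)-\frac{\lambda^2}{48}\int\Delta^4d^{D+1}y\Big]-\frac{\lambda^2}{32}\int P_\infty^2\,d^Dr-\frac{\lambda^2}{48}Q(a)-\frac{\lambda^2}{32}X(a),
\end{equation}
where
\begin{align}
Q(a)&=a\int d^{D+1}y\,\big[\theta(a-|z|)H^4-\Delta^4-4g\,\theta(\rho-|y|)\Delta^3\big],\label{Q}\\
X(a)&=\int d^Dr\,\big[P_a^2(r)-P_\infty^2(r)\big].\label{X}
\end{align}
Both integrands decay exponentially at infinity, so only the origin needs attention.

Near $y=0$ the image sum $H-\Delta$ is smooth and even, so $H=\Delta+g+O(|y|^2)$. The integrand of $Q$ is then $O(\Delta^2)+O(|y|^2\Delta^3)$, which is integrable for ${\rm Re}\,D<3$. The image sum also shows that $Q$ is exponentially small at large $a$.

For $X$, eq.~\eqref{Ck} shows that $C_k(r)$ is positive and decreasing in $k$ when $D$ is real. For complex $D$, its modulus and its variation are bounded by their values at ${\rm Re}\,D$. Eq.~\eqref{TV} gives $|P_a-P_\infty|\le C_{k=0}^2(r)/a$. For $D<2$ this is bounded as $r\to0$, and $P_\infty$ is integrable. Near $D=2$ it is $O(r^{-2\eta}/a)$, while $P_\infty=O(r^{-1-2\eta})$. Hence $X$ is analytic up to and including $D=2$, and it tends to zero as $a\to\infty$. Eq.~\eqref{BSS} removes the first two terms of eq.~\eqref{bb}.

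\medskip\noindent\emph{Result for the massive field.} Setting $D=2$ in the remaining terms of eqs.~\eqref{chain} and \eqref{bb}, we obtain
\begin{equation}\label{E2}
\boxed{\;E^{(2)}=-\frac{\sigma^2B^2}{8\pi}\frac{\tanh ma}{ma}+\frac{\sigma^2B}{2\pi a^2}\sum_k\frac{\ell_k}{\omega_k^2}-\frac{\sigma^2}{4\pi}Y(a)-\frac{\lambda^2}{48}Q(a)-\frac{\lambda^2}{32}X(a)\;}
\end{equation}
with
\begin{equation}\label{Y}
Y(a)=\int_m^\infty du\Big[\frac{\tanh au}{a}\sum_k\frac{\ell_k^2}{k^2+u^2}-\frac1\pi\int_0^\infty\frac{\ell_k^2\,dk}{k^2+u^2}\Big].
\end{equation}
For $m>0$, each of the five terms is finite and vanishes as $a\to\infty$. No counterterm beyond those of eq.~\eqref{ct} is needed.

\medskip\noindent\emph{The massless field.} As $m\to0$, the subtracted integrals of $W_\infty$ and $P_\infty^2$ diverge in the infrared. They are self-energies of isolated lines and exert no force. We therefore take the limit in the difference $E^{(2)}(a)-E^{(2)}(b)$ at a fixed $b$, from which they cancel.

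The limit may be taken under the integral signs. To see this, bound the contribution of the first cell to $R_a[f]$ by $a^{-1}|f(\pi/2a)|+\pi^{-1}\int_0^{\pi/a}|f|\,dk$, and use the variation in the other cells. The above estimates at large $u$ and small $r$ then hold uniformly in $m$. So does the estimate at small $y$, since the twice differentiated image sum converges absolutely and uniformly. Small $u$ and large $r$ are controlled by the gaps $\pi/2a$ and $\pi/2b$, and by $\Delta^4\le(4\pi|y|)^{-4}$. Dominated convergence applies. It remains to find the $a$-dependence of the five terms of eq.~\eqref{E2} at $m=0$, where $B=\ln2$.

Write $k=\pi\nu/a$ with $\nu=\frac12,\frac32,\dots$, so that $\sum_\nu\nu^{-2}=\pi^2/2$. The first term is constant. The second satisfies
\begin{equation}\label{t2}
a\frac{d}{da}\Big[\frac{\sigma^2\ln2}{2\pi^3}\sum_\nu\frac{1}{\nu^2}\ln\frac{Ma}{\pi\nu}\Big]=\frac{\sigma^2\ln2}{4\pi}.
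\end{equation}
By scaling, $Q$ depends only on $\rho/a$. Using $ag=-\ln2/(4\pi)$, we get
\begin{equation}\label{tQ}
a\frac{dQ}{da}=-\rho\frac{\partial Q}{\partial\rho}=4ag\,\frac{4\pi\rho^3}{(4\pi\rho)^3}=-\frac{\ln2}{16\pi^3}.
\end{equation}
Also by scaling, $P_a(r)=\varphi(r/a)/r$. Here $\varphi(\infty)=0$ and $\varphi(0)=rP_\infty(r)=1/(16\pi)$. So $X(a)-X(b)$ is a Frullani integral:
\begin{equation}\label{tX}
X(a)-X(b)=2\pi\int_0^\infty\frac{dr}{r}\big[\varphi^2(r/a)-\varphi^2(r/b)\big]=\frac{1}{128\pi}\ln\frac ab .
\end{equation}

To evaluate $Y$, replace $\ell_k^2$ by $(M/k)^s$ in $Y(a)-Y(b)$, and call the result $Y_s$. The same cell estimate shows that $Y_s$ is analytic for $|s|<\frac12$, and $Y(a)-Y(b)=\partial_s^2Y_s|_{s=0}$. For $s>0$ the parts belonging to $a$ and $b$ converge separately. Inserting $\tanh au=(2u/a)\sum_q(q^2+u^2)^{-1}$ and integrating over $u$ gives
\begin{equation}\label{Ys}
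Y_s=\frac2{\pi^2}Z(s)\Big[\Big(\frac{Ma}{\pi}\Big)^s-\Big(\frac{Mb}{\pi}\Big)^s\Big],\qquad
Z(s)=\sum_{\nu,\nu'}\nu^{-s}\,\frac{\ln(\nu'/\nu)}{\nu'^2-\nu^2}.
\end{equation}
Diagonal terms are understood as limits. It follows that $sZ(s)$ is analytic at $s=0$. We need its first three Taylor coefficients, and we may find them from $s\to0^+$.

Symmetrize the summand, and put $t=\nu'/\nu$ and $\tau=\frac s2\ln t$. The identity
\begin{equation}
\frac{\nu^{-s}+\nu'^{-s}}{2}\ln t=\frac{\nu^{-s}-\nu'^{-s}}{s}+(\nu\nu')^{-s/2}\Big(\cosh\tau-\frac{\sinh\tau}{\tau}\Big)\ln t
\end{equation}
splits $Z$ into $Z_1+Z_2$.

The sum $Z_1$ can be done exactly. Removing the pole at $z=\nu$ from $\sum_{\nu'}(\nu'^2-z^2)^{-1}=\pi\tan(\pi z)/(2z)$ gives
\begin{equation}
\sum_{\nu'\ne\nu}\frac1{\nu'^2-\nu^2}=\frac1{4\nu^2}.
\end{equation}
The corresponding sum of absolute values is $O(\nu^{-1}\ln\nu)$, so for $s>0$ the two parts of the numerator $\nu^{-s}-\nu'^{-s}$ may be summed separately. The off-diagonal terms of $sZ_1$ give $\frac12\sum_\nu\nu^{-2-s}$, and the diagonal terms give $\frac s2\sum_\nu\nu^{-2-s}$. Thus
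\begin{equation}\label{Z1}
sZ_1=\frac{\pi^2}{4}(1+s)\chi(s),\qquad \chi(s)=\frac2{\pi^2}\sum_\nu\nu^{-2-s}=\frac{(2^{2+s}-1)\,\zeta(2+s)}{3\,\zeta(2)} .
\end{equation}

For $Z_2$ the leading behaviour is enough. We have
\begin{equation}
Z_2=s^2\sum_\nu\nu^{-1-s}\Big[\frac1\nu\sum_{\nu'}h_s\Big(\frac{\nu'}\nu\Big)\Big],\qquad
h_s(t)=\frac{t^{-s/2}}{s^2}\Big(\cosh\tau-\frac{\sinh\tau}{\tau}\Big)\frac{\ln t}{t^2-1}.
\end{equation}
The bracket is a midpoint Riemann sum with step $1/\nu$. Comparison of power series gives $0\le\cosh\tau-\tau^{-1}\sinh\tau\le\frac13\tau^2\cosh\tau$. For $0<s\le\frac12$ this implies
\begin{equation}
0\le h_s(t)\le\frac{2+t^{-1/2}}{24}\,\frac{\ln^3t}{t^2-1}.
\end{equation}
This majorant is integrable, and it is monotone near $0$ and near $\infty$. The bracket is therefore uniformly bounded. As $\nu\to\infty$ and $s\to0$ jointly, it tends to
\begin{equation}
\frac1{12}\int_0^\infty\frac{\ln^3t}{t^2-1}\,dt=\sum_{n\ge0}\frac1{(2n+1)^4}=\frac{\pi^4}{96}.
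\end{equation}
As $s\to0^+$ we have $s\sum_\nu\nu^{-1-s}\to1$, while any finite set of terms contributes $O(s)$ to this sum. Hence $Z_2=\pi^4s/96+o(s)$, and
\begin{equation}
sZ(s)=\frac{\pi^2}4\Big[(1+s)\chi(s)+\frac{\pi^2}{24}s^2\Big]+O(s^3).
\end{equation}
Substitution in eq.~\eqref{Ys} yields
\begin{equation}\label{tY}
a\frac{dY}{da}=\frac2{\pi^2}\,\partial_s^2\Big[\Big(\frac{Ma}\pi\Big)^ssZ(s)\Big]_{s=0}
=\frac12\Big[\Big(\ln\frac{Ma}{\pi}+1+\chi'(0)\Big)^2+(\ln\chi)''(0)-1+\frac{\pi^2}{12}\Big].
\end{equation}

We now collect the force. In units of $\sigma^2/(8\pi a)$, eqs.~\eqref{t2}, \eqref{tQ} and \eqref{tX} contribute $-2\ln2$, $-\frac83\ln2$ and $\pi^2/2$. Eq.~\eqref{tY} contributes its last square bracket. The second-order force for the massless field is therefore
\begin{equation}\label{F2}
\boxed{\;F^{(2)}=\frac{\lambda^2}{2048\pi^3a}\Big[(\ln Ma+\beta)^2+C\Big]\;}
\end{equation}
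where
\begin{align}
\beta&=1-\ln\pi+\frac43\ln2+\frac{\zeta'(2)}{\zeta(2)}\simeq0.2095,\\
C&=\frac{7\pi^2}{12}-1-\frac{14}{3}\ln2-\frac49\ln^22+\frac{\zeta''(2)}{\zeta(2)}-\frac{\zeta'(2)^2}{\zeta(2)^2}\simeq2.1935 .
\end{align}
The decimals follow from the standard values $\zeta'(2)\simeq-0.937548$ and $\zeta''(2)\simeq1.989280$.

The massless limit of eq.~\eqref{E1} follows from $\int_0^\infty(e^v+1)^{-1}\ln v\,dv=-\frac12\ln^22$. Through second order, and up to a constant independent of $a$, the massless Casimir energy is
\begin{equation}\label{Etot}
E=\frac{3\zeta(3)}{64\pi a^2}-\frac{\lambda\ln2}{64\pi^2a}\ln(2Ma)-\frac{\lambda^2}{2048\pi^3}\Big[\frac13(\ln Ma+\beta)^3+C\ln Ma\Big].
\end{equation}
Successive terms of the force are small when $\sigma a(1+|\ln Ma|)\ll1$. The first-order force changes sign at $2Ma=e$. The second-order force is repulsive everywhere and is at least $C\lambda^2/(2048\pi^3a)$, whatever the value of $M$.

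The length $\rho$ has disappeared from eq.~\eqref{F2}. The reason is that an $O(\lambda^2)$ shift $\delta m^2$ changes the Casimir energy by $\frac12\delta m^2\,ag$, and $ag$ is constant at $m=0$. So eq.~\eqref{F2} holds however the massless theory is defined at two loops.

\medskip\noindent\emph{A check.} The reduction \eqref{chain} can be tested without mode sums. For $m=0$ and isolated lines, $V$ is the Coulomb potential $\pm\sigma/x$, where $x$ is the distance to the line and the upper sign belongs to the Neumann line. The decaying solution at momentum $p$ is a Whittaker function. Its behaviour at small $x$ gives, for the product of the two normalized Gel'fand--Yaglom determinants,
\begin{equation}
\frac{1+\frac{\sigma}{p}\big[\ln\frac Mp-\psi\big(1+\frac{\sigma}{2p}\big)+\psi(1)\big]}{\Gamma\big(1+\frac\sigma{2p}\big)\,\Gamma\big(1-\frac\sigma{2p}\big)},
\end{equation}
where $\psi$ is the digamma function. The $\sigma^2$ term of half the logarithm of this expression is $-\sigma^2[\ln^2(M/p)+\pi^2/4]/(4p^2)$. Direct integration gives $W_\infty(p)=\sigma^2[\ln^2(M/p)+\pi^2/4]/(2p)$. The $\sigma^2$ term thus equals $-W_\infty(p)/(2p)$, as eq.~\eqref{chain} requires.

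\medskip\noindent\emph{Comparison with earlier results.} The scale $M$ corresponds to the undetermined finite part of the surface counterterm in Ref.~\cite{Cavalcanti}. Eq.~\eqref{F2} shows that once $M$ is fixed at first order, the massless force at second order has no free parameter.

The first-order energy of Ref.~\cite{Valuyan} is $-\lambda[2maB+B^2+\frac12\mathcal B_2]/(128\pi^2a)$, with $\mathcal B_2=4a\int_m^\infty(e^{2at}+1)^{-1}\ln[a^2(t^2-m^2)]\,dt$. In terms of eq.~\eqref{E1}, this is exactly
\begin{equation}
-E^{(1)}\big|_{M=1/a}-\frac{\lambda mB}{64\pi^2}.
\end{equation}
At $m=0$ it reduces to the value $\lambda\ln^22/(64\pi^2a)$ reported there. The overall sign comes from the counterterm $-\frac\lambda2G(x)$, which turns $\frac\lambda8G^2$ into $-\frac\lambda8G^2$. The extra term is the cross term between $g$ and the finite part $-m/4\pi$ of $\Delta(0)$. The adjustment of the cutoffs has the effect of setting $M=1/a$, which removes the logarithm of the separation. That calculation therefore refers to an action that changes with $a$, whereas ours refers to a fixed action.

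Our calculation also supplies the second order for that counterterm. If $\delta_1$ is replaced by $-\frac\lambda2G(x)$, with $c_0=0$ and $\delta_2$ unchanged, then $V=0$. Only the last two terms of eq.~\eqref{E2} survive, and the bracket in eq.~\eqref{F2} becomes $\pi^2/2-\frac83\ln2$.

\section*{3. Conclusion}

We have extended the Casimir energy of the $\phi^4$ theory with mixed boundary condition in $2+1$ dimensions from first to second order in the coupling. Two bulk mass counterterms and one counterterm on the Neumann line remove every divergence that depends on the separation. The result for a massive field is eq.~\eqref{E2}. For the massless field all three-loop contributions to the force have been evaluated in closed form in eq.~\eqref{F2}. This correction is repulsive and falls off as $\ln^2(Ma)/a$.

These results concern the coefficients of the perturbation series, and we make no claim about its sum. Power counting indicates that the second order is the last one with a massless limit. At third order the bulk energy density subtracted in eq.~\eqref{BSS} contains $\frac{\lambda^3}{48}\int\frac{d^3p}{(2\pi)^3}\Pi^3(p)$, where the one-loop bubble $\Pi(p)$ tends to $1/(8p)$ as $m\to0$. This integral diverges in the infrared, while the strip remains gapped. The obstruction is of the kind found by Linde in thermal gauge theory \cite{Linde}, so going beyond eq.~\eqref{F2} at $m=0$ should require nonperturbative information about the bulk theory.

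\begin{thebibliography}{99}
\bibitem{Bordag} M. Bordag, D. Robaschik and E. Wieczorek, Ann. Phys. (N.Y.) \textbf{165}, 192 (1985).
\bibitem{Symanzik} K. Symanzik, Nucl. Phys. B \textbf{190}, 1 (1981).
\bibitem{Krech} M. Krech and S. Dietrich, Phys. Rev. A \textbf{46}, 1886 (1992).
\bibitem{Barone} F. A. Barone, R. M. Cavalcanti and C. Farina, \emph{Radiative corrections to the Casimir effect for the massive scalar field}, arXiv:hep-th/0306011.
\bibitem{Schmidt} H. W. Diehl and F. M. Schmidt, \emph{Critical Casimir effect in films for generic non-symmetry-breaking boundary conditions}, arXiv:1110.1241.
\bibitem{Grueneberg} D. Gr\"uneberg and H. W. Diehl, \emph{Thermodynamic Casimir effects involving interacting field theories with zero modes}, arXiv:0710.4436.
\bibitem{Frenkel} J. Frenkel, A. V. Saa and J. C. Taylor, Phys. Rev. D \textbf{46}, 3670 (1992).
\bibitem{Arnold} P. Arnold and C. Zhai, Phys. Rev. D \textbf{50}, 7603 (1994).
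\bibitem{Shpot} H. W. Diehl and M. Shpot, \emph{Massive field-theory approach to surface critical behavior in three-dimensional systems}, arXiv:cond-mat/9804083.
\bibitem{Hairer} M. Gerencs\'er and M. Hairer, \emph{Boundary renormalisation of SPDEs}, arXiv:2110.03656.
\bibitem{Cavalcanti} R. M. Cavalcanti, C. Farina and F. A. Barone, \emph{Radiative corrections to Casimir effect in the $\lambda\phi^4$ model}, arXiv:hep-th/0604200.
\bibitem{Gousheh} S. S. Gousheh, R. Moazzemi and M. A. Valuyan, \emph{Radiative correction to the Dirichlet Casimir energy for $\lambda\phi^4$ theory in two spatial dimensions}, arXiv:0911.3707.
\bibitem{Valuyan} M. A. Valuyan, \emph{Radiative correction to the Casimir energy with mixed boundary condition in $2+1$ dimensions}, arXiv:2006.13013.
\bibitem{Network} M. A. Valuyan, \emph{Radiative correction to the Casimir energy for massive scalar field in the network}, arXiv:2605.28519.
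\bibitem{Borquez} C. B\'orquez and B. Droguett, \emph{Quantum corrections to the Casimir effect in a scalar Ho\v{r}ava-Lifshitz theory with rough plates at low temperature}, arXiv:2609.40081.
\bibitem{Boyer} T. H. Boyer, Phys. Rev. \textbf{174}, 1764 (1968).
\bibitem{Saharian} A. A. Saharian, \emph{The generalized Abel-Plana formula with applications to Bessel functions and Casimir effect}, arXiv:0708.1187.
\bibitem{Linde} A. D. Linde, Phys. Lett. B \textbf{96}, 289 (1980).
\end{thebibliography}

\end{document}
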